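\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\C{\mathbb C}
\def\BB{\mathcal B}
\def\EE{\mathcal E}
\def\II{\mathcal I}
\def\LL{\mathcal L}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\RR{\mathcal R}
\def\al{\alpha}
\def\bt{\beta}
\def\la{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Superintegrability from two pole configurations\\[4pt]
of a rational Lax matrix}

\bigskip\bigskip
{\bf Abstract}
\end{center}
\begin{small}
Moving the poles of a rational Lax matrix changes its spectral invariants but
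leaves certain Hamiltonians fixed. We prove that any two inequivalent
positions of the poles, together with the generators of the conjugation
symmetry, supply the largest possible number of independent integrals of these
Hamiltonians. This holds on generic symplectic leaves for every simple Lie
algebra and poles of any order. For $\fsl(r)$ with simple poles we also treat
residues of arbitrary Jordan type.
\end{small}

\section{Rational Lax matrices with movable poles}

\subsection{The $R$-matrix structure and the pole-independent Hamiltonians}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with invariant form
$(\ ,\ )$, adjoint group $G$, Cartan subalgebra $\h$, maximal torus $T$ and
basic invariant polynomials $P_1,\dots,P_\ell$. All phase spaces are complex,
and ``generic'' means outside a proper algebraic subset. For a configuration
$\al=(\al_1,\dots,\al_n)$ of distinct points, consider the $\g$-valued Lax
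matrix
\begin{equation}
\NN_\al(\la)=\BB(\la)+\sum_{i=1}^n\sum_{a=1}^{n_i}
\frac{N_{ia}}{(\la-\al_i)^a}.
\end{equation}
Either $\BB=0$, in which case we put $n_0:=-1$, or
\[
\BB(\la)=B\la^{n_0}+\sum_{0\le j<n_0}B_j\la^j,\qquad n_0\ge0,
\]
with $B\in\h$ fixed and regular. The phase space $\MM$ consists of the
coefficients $N_{ia},B_j\in\g$. It carries the rational $R$-matrix bracket
\begin{equation}\label{PB}
\{(X,\NN_\al(\la)),(Y,\NN_\al(\mu))\}
=-\frac{([X,Y],\NN_\al(\la)-\NN_\al(\mu))}{\la-\mu},\qquad X,Y\in\g .
\end{equation}
The nonzero brackets of the coefficients are
\begin{align*}
\{(X,N_{ia}),(Y,N_{ib})\}&=([X,Y],N_{i,a+b-1}),\\
\{(X,B_a),(Y,B_b)\}&=-([X,Y],B_{a+b+1}),
\end{align*}
where $B_{n_0}:=B$ and coefficients out of range are zero. The Poisson
structure therefore does not involve $\al$. The functions $P_k(\NN_\al(\la))$,
for all $k$ and $\la$, generate a Poisson commutative algebra $\II_\al$ of
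spectral invariants \cite{RS}.

Put $S:=\sum_iN_{i1}$. Let $K:=G$ if $\BB=0$ and $K:=T$ otherwise. This group
acts on $\MM$ by conjugation and fixes all spectral invariants. There are
$\ell$ Hamiltonians, denoted collectively by $\Phi$, which belong to $\II_\al$
for every $\al$.

If $\BB=0$, they are the leading coefficients at infinity,
\[
\Phi:=(P_1(S),\dots,P_\ell(S)).
\]
Here $S$ is the moment map of the $G$-action. Where $S$ is regular semisimple,
$\Phi$ generates conjugation by the maximal torus centralizing $S$. We write
$\phi_{SI}:=(S,S)$ for the quadratic Hamiltonian.

If $\BB\ne0$, then for large $\la$ the Lax matrix is conjugate, by an element
$1+O(\la^{-1})$, to an $\h$-valued series $\Lambda(\la)=B\la^{n_0}+\cdots$.
The coefficients of this series have components in $\II_\al$, because the
$P_k$ are local coordinates on $\h$ at $B$. We let $\Phi$ be the coefficient
of $\la^{-1}$, which involves only $S$ and the $B_j$. For $\eta\in\h$, the
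gradient $Y(\la)=\eta+O(\la^{-1})$ of $(\eta,\Lambda(\la))$ commutes with
$\NN_\al(\la)$, so (\ref{PB}) gives
\[
\{(\eta,\Lambda(\la)),(X,\NN_\al(\mu))\}
=\frac{([Y(\la),X],\NN_\al(\mu))}{\la-\mu}.
\]
The coefficient of $\la^{-1}$ shows that $\Phi$ is the moment map of the
$T$-action.

\subsection{Two pole configurations and superintegrability}

Harnad and Yermolayeva \cite{HY} observed, for $2\times2$ matrices, that
varying $\al$ produces extra integrals of $\phi_{SI}$. They worked out three
examples with two degrees of freedom and stated that superintegrability is
usually maximal, but gave no general count of the integrals obtained. The
$\fsl(2)$ systems are now well understood in any dimension \cite{KKMP}. For
simple poles, Ballesteros and Herranz \cite{BH} obtain $2n-3$ independent
integrals from two commuting chains, which may be viewed as two limiting
configurations of colliding poles.

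In higher rank, collective Hamiltonians such as $\Phi$ are known to be
superintegrable when arbitrary invariants of the symmetry group are admitted
as integrals (see \cite{Fe} for compact groups). The question is how many of
these invariants are obtained by moving the poles. The closest result known to
us is that of Reichstein and Vistoli \cite{RV}: for $n\ge3$, the polynomial
$\det(u_0+\sum u_iN_i)$ determines a generic $n$-tuple of matrices up to
finitely many conjugacy classes. With $u_i=(\la-\al_i)^{-1}$, this says that
{\it all} configurations taken together suffice when $\g=\fsl(r)$, $\BB=0$,
the poles are simple and the leaf is generic. We show that two suffice, say
exactly which pairs do, and relax each of these restrictions.

Call two configurations {\it equivalent}, $\al\sim\bt$, if
\begin{equation}\label{equiv}
\bt_i=s\al_i+c,\qquad i=1,\dots,n,
\end{equation}
for some $s\neq0$ and $c$, subject to the following restrictions:
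\begin{itemize}
\item $s=1$ if $\BB\ne0$ or some $n_i\ge2$, $1\le i\le n$;
\item $c=0$ if $n_0\ge1$.
\end{itemize}
In that case $\NN_\bt(s\la+c)=s^{-1}\NN_\al(\la)$, so $\II_\bt=\II_\al$ and no
new integral arises.

\begin{theorem}\label{T1}
Let $\g$ and the orders $n_0,\dots,n_n$ be arbitrary, and let
$\al\not\sim\bt$. At a generic point of $\MM$, the common kernel of the
differentials of $\II_\al\cup\II_\bt$ is the tangent space to the $K$-orbit,
and has dimension $\dim K$. Hence every $K$-invariant rational function is
algebraic over the field generated by $\II_\al\cup\II_\bt$.
\end{theorem}

Theorem \ref{T1} says nothing about a prescribed leaf, for instance one with
nilpotent or low rank residues. The next result does. Let $\g=\fsl(r)$, let
all the poles $\al_i$ be simple, with $N_i:=N_{i1}$, and let $\BB$ be zero or
constant. The symplectic leaves are then the products of conjugacy classes
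\[
\LL=\OO_1\times\dots\times\OO_n .
\]
We assume $\OO_i\ne\{0\}$, since otherwise the $i$th pole is absent. Put
$k_i:=\min_\kappa\rank(N_i-\kappa)$ for $N_i\in\OO_i$.

\begin{theorem}\label{T2}
Let $\al\not\sim\bt$. On every such leaf $\LL$, every $K$-invariant polynomial
is algebraic over the field generated by $\II_\al\cup\II_\bt$. If
\begin{equation}\label{big}
\BB\ne0\qquad\text{or}\qquad k_1+\dots+k_n\ge r,
\end{equation}
then all the conclusions of Theorem \ref{T1} hold with $\LL$ in place of
$\MM$.
\end{theorem}

Condition (\ref{big}) excludes only leaves on which the residues always have a
common eigenvector. In neither theorem do the configurations have to be
generic.

\begin{corollary}\label{C1}
Let $\al\not\sim\bt$. Let $\LL$ be a leaf of dimension $2d$ which either
passes through a generic point of $\MM$, or is as in Theorem \ref{T2} and
satisfies (\ref{big}).
\begin{enumerate}
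\item[(a)] The family $\II_\al\cup\II_\bt$, with the components of $S$ added
if $\BB=0$, contains exactly $2d-\ell$ independent integrals of the $\ell$
independent Hamiltonians $\Phi$. This is the largest possible number. For
$\g=\fsl(2)$ the system is maximally superintegrable.
\item[(b)] A rational function on $\LL$ which depends functionally on
$\II_\al$, and also on $\II_\bt$, depends functionally on $\Phi$.
\item[(c)] If $\BB=0$, every rational integral of the single Hamiltonian
$\phi_{SI}$ is algebraic over the family in (a). Thus $\phi_{SI}$ has $2d-1$
independent rational integrals only for $\g=\fsl(2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A generic $x\in\LL$ has finite stabilizer in $K$, so the moment map is a
submersion there. If $\BB=0$, it follows that $S$ is generically regular
semisimple, and we let $\mathfrak t$ be its centralizer. Otherwise let
$\mathfrak t=\h$. By the theorems, the common kernel of the family in (a) is
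$\mathfrak t\cdot x$. This space has dimension $\ell$ and is spanned by the
Hamiltonian vector fields of $\Phi$, which proves (a).

The Hamiltonian vector field of a function as in (b) annihilates the whole
family, so it lies in $\mathfrak t\cdot x$. This proves (b).

The flow of $\phi_{SI}$ is conjugation by $\exp(\C S)$. On a Zariski dense set
of points, the simple roots take $\mathbb Q$-independent values on $S$, and
then $\exp(\C S)$ is Zariski dense in $\exp\mathfrak t$. The differential of a
rational integral therefore vanishes on $\mathfrak t\cdot x$, which
proves (c).
\end{proof}

\subsection{Generic leaves: proof of Theorem \ref{T1}}

We expand the action variables of both systems about an $\h$-valued Lax
matrix. The quadratic terms give all but one of the required conditions for
each positive root, and the cubic terms give the rest. For $\fsl(2)$, the
quadratic terms are the normal modes of the classical Bethe ansatz, as in
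\cite{BD}.

\subsubsection{Scalar rational functions}

Put $D:=n_0+n_1+\dots+n_n$. Let $W$ be the $(D+1)$-dimensional space of scalar
coefficients $p=(b_j,p_{ia})$, and write
\[
p_\al(\la):=\sum_{0\le j\le n_0}b_j\la^j
+\sum_{i,a}\frac{p_{ia}}{(\la-\al_i)^a}.
\]
Multiplication by $\prod_i(\la-\al_i)^{n_i}$ identifies $W$ with the
polynomials of degree $\le D$. The coefficient $\lc(p)$ of $\la^D$ is
$b_{n_0}$, or $\sum_ip_{i1}$ if $n_0=-1$, and is independent of $\al$. Let
$V:=\ker\lc$.

For generic $p$, the function $p_\al$ has $D$ simple zeros
$\mu_1,\dots,\mu_D$ in $\C$, distinct from the $\al_i$. Likewise $p_\bt$ has
zeros $\nu_1,\dots,\nu_D$. Evaluation at either set gives linear coordinates
on $V$, so there is an invertible matrix $U$ with
\[
v_\bt(\nu_j)=\sum_kU_{jk}\,v_\al(\mu_k),\qquad v\in V.
\]

\begin{lemma}\label{L1}
If $\al\not\sim\bt$, then $D\ge2$ and, for generic $p$, no entry of $U$
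vanishes.
\end{lemma}

\begin{proof}
For $\mu\notin\{\al_i\}$ define $p^\mu\in W$ by
$p^\mu_\al(\la)=(p_\al(\la)-p_\al(\mu))/(\la-\mu)$. We claim that for all such
$\mu$ and all $\nu\notin\{\bt_i\}$, the three linear forms
\begin{equation}\label{three}
p\mapsto p_\al(\mu),\qquad p\mapsto p_\bt(\nu),\qquad
p\mapsto p^\mu_\bt(\nu)
\end{equation}
on $W$ are independent. Suppose they satisfy a nontrivial relation with
coefficients $A_1,A_2,A_3$. Put $x_i=\mu-\al_i$ and $y_i=\nu-\bt_i$. Testing
the relation on $p_\al=(\la-\al_i)^{-1}$ gives
\begin{equation}\label{test}
A_1y_i+A_2x_i=A_3 ,\qquad i=1,\dots,n.
\end{equation}
In particular $(A_1,A_2)\ne(0,0)$.

If $\BB=0$ and the poles are simple, then $n\ge3$. Since the poles are
distinct, (\ref{test}) forces $A_1A_2\ne0$, and so $\al\sim\bt$.

In the remaining cases $A_1+A_2=0$. If $\BB\ne0$, this follows by testing on
$p_\al=1$. If $n_i\ge2$, testing on $(\la-\al_i)^{-2}$ gives
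$A_1y_i^2+A_2x_i^2=A_3(x_i+y_i)$, which by (\ref{test}) is
$(A_1+A_2)x_iy_i=0$. Now (\ref{test}) reads
\[
\bt_i-\al_i=c:=\nu-\mu-A_3/A_1 .
\]
If $n_0\ge1$, testing on $p_\al=\la$ gives $A_1\mu+A_2\nu+A_3=0$, that is,
$c=0$. Again $\al\sim\bt$. This proves the claim, and with it $D\ge2$.

For each $(\mu,\nu)$, the common zeros of (\ref{three}) have codimension $3$
in $W$. Their union over $(\mu,\nu)$ thus misses a generic $p$. Finally,
$p^{\mu_k}$ lies in $V$, and $p^{\mu_k}_\al$ vanishes at all the zeros of
$p_\al$ except $\mu_k$. So $U_{jk}$ is a nonzero multiple of
$p_\bt^{\mu_k}(\nu_j)$, which does not vanish.
\end{proof}

\begin{lemma}\label{L2}
Let $\al\not\sim\bt$, let $p$ be generic, and let $u,v,w$ range over $V$.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_k\frac{u_\al v_\al}{p_\al'}(\mu_k)
=\sum_j\frac{u_\bt v_\bt}{p_\bt'}(\nu_j)$.
\item[(b)] At a generic point $(u,v)$, the differentials of the $2D$ functions
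$(u_\al v_\al)(\mu_k)$, $(u_\bt v_\bt)(\nu_j)$ have common kernel
$\C\,(u,-v)$.
\item[(c)] For any nonzero constants $c_k,c_j'$, the trilinear form
\[
\sum_kc_k(u_\al v_\al w_\al)(\mu_k)-\sum_jc'_j(u_\bt v_\bt w_\bt)(\nu_j)
\]
is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is minus the sum of the residues of
$u_\al v_\al\,d\la/p_\al$ at $\al_1,\dots,\al_n,\infty$. At $\al_i$ the pole
has order at most $n_i$. Since $p_{in_i}\ne0$, the residue is determined by
the coefficients $u_{ia},v_{ia},p_{ia}$ alone. At infinity
$u_\al v_\al/p_\al=O(\la^{n_0-2})$. The residue there vanishes if $n_0\le0$,
and is determined by the polynomial parts otherwise. So the sum is independent
of $\al$.

(b) The vector $(u,-v)$ is always in the kernel, so it suffices to check one
point. Let $e_1,\dots,e_D$ be the basis of $V$ dual to evaluation at the
$\mu_k$. Take $u=e_1$ and $v=\sum e_k$. The functions with $k\ne1$ force
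$\delta u=tu$ for some $t$. Since $u_\bt(\nu_j)=U_{j1}\ne0$, those at the
$\nu_j$ then force $\delta v=-tv$.

(c) For $u=e_1$ and $v=e_2$ the form is
$-\sum_jc_j'U_{j1}U_{j2}\,w_\bt(\nu_j)$, which is not identically zero.
\end{proof}

\subsubsection{Expansion of the action variables}

Let $\Delta$ be the root system. Choose root vectors with
$(E_\rho,E_{-\rho})=1$ and put $H_\rho=[E_\rho,E_{-\rho}]$, so that $H_\rho$
is linear in $\rho$. If $\rho+\sigma+\tau=0$, the constant
$c_{\rho\sigma\tau}:=(E_\rho,[E_\sigma,E_\tau])$ is nonzero and skew in its
indices.

Let $h\in\h$ be regular, put $h_\rho:=\rho(h)$, and let
$\xi=\sum\xi_\rho E_\rho$ be small. There is a unique $\Lambda\in\h$ near $h$
conjugate to $h+\xi$, and it is a holomorphic function of the $P_k(h+\xi)$.
With $Y=\sum(\xi_\rho/h_\rho)E_\rho$ we have $[Y,h]=-\xi$, and so
\[
e^{\ad Y}(h+\xi)=h+\tfrac12[Y,\xi]+\tfrac13[Y,[Y,\xi]]+O(\xi^4).
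\]
The root components of the right side are $O(\xi^2)$ and affect $\Lambda$ only
at order four. Projecting onto $\h$ gives
\begin{equation}\label{Lam}
\Lambda=h+\sum_{\rho>0}\frac{\xi_\rho\xi_{-\rho}}{h_\rho}H_\rho
+\sum_{\{\rho,\sigma,\tau\}}c_{\rho\sigma\tau}\,\xi_\rho\xi_\sigma\xi_\tau\,
\frac{h_\rho H_\sigma-h_\sigma H_\rho}{h_\rho h_\sigma h_\tau}+O(\xi^4).
\end{equation}
The last sum is over unordered triples of roots with sum zero. In collecting
the six orderings of a triple we used
$\sum_{\rm cyclic}(h_\tau-h_\sigma)H_\rho=3(h_\rho H_\sigma-h_\sigma H_\rho)$.

If $\BB\ne0$, put $\MM_B:=\MM$. If $\BB=0$, choose a regular $B\in\h$ and put
$\MM_B:=\{S=B\}$. In both cases the points of $\MM_B$ are
\[
h+\sum_{\rho\in\Delta}E_\rho\otimes\xi_\rho,\qquad
h\in\h\otimes W,\quad \lc(h)=B,\quad \xi_\rho\in V.
\]
It is enough to find one point of $\MM_B$ at which the common kernel of
$d\II_\al$ and $d\II_\bt$ in the tangent space to $\MM_B$ has dimension
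$\le\ell$. Indeed, if $\BB=0$, a kernel vector tangent to $\MM$ annihilates
$\Phi$ and so has $\delta S\in[\g,B]$. In either case the full kernel then has
dimension $\le\dim K$ at this point, and hence generically. On the other hand
it contains the tangent space to the orbit. This has dimension $\dim K$
generically, since points with all $\xi_\rho\ne0$ have trivial stabilizer.

As $h$ varies, $h_\rho$ runs over the hyperplane $\lc=\rho(B)\neq0$ of $W$,
and any two positive roots give independent $h_\rho$. The genericity
conditions on $p$ above are invariant under scaling. We can therefore fix a
base point $h$ such that every $h_\rho$ satisfies Lemmas \ref{L1} and
\ref{L2}. We may also assume that the functions $(h_\rho)_\al$, $\rho>0$, have
pairwise disjoint sets of zeros, and similarly for $\bt$.

Draw a small circle about each of these zeros. For $h$ near the base point and
$\xi$ small, (\ref{Lam}) applied to $\NN_\al(\la)$ defines a single-valued
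function $\Lambda_\al(\la)$ on each circle. For $\gamma>0$ and a zero $\mu$ of
$(h_\gamma)_\al$, put
\[
I^\al_{\gamma\mu}:=\frac1{2\pi i\,\gamma(H_\gamma)}
\oint_\mu\gamma(\Lambda_\al(\la))\,d\la .
\]
Its differential lies in the span of $d\II_\al$. Only the terms of (\ref{Lam})
containing $\pm\gamma$ have a pole at $\mu$. If $\sigma+\tau=\mp\gamma$, then
$h_\tau=-h_\sigma$ there. Dropping the subscripts $\al$, we obtain
\begin{equation}\label{act}
I^\al_{\gamma\mu}=\Biggl[\frac{\xi_\gamma\xi_{-\gamma}}{h_\gamma'}
+\sum_{\rho=\pm\gamma}\ \sum_{\{\sigma,\tau\}:\,\sigma+\tau=-\rho}
c_{\rho\sigma\tau}\frac{\xi_\rho\xi_\sigma\xi_\tau}{h_\gamma'\,h_\sigma}
\Biggr]_{\la=\mu}+O(\xi^4).
\end{equation}
Define $I^\bt_{\gamma\nu}$ in the same way. By Lemma \ref{L2}(a), the
quadratic terms cancel in
\[
F_\gamma:=\sum_\mu I^\al_{\gamma\mu}-\sum_\nu I^\bt_{\gamma\nu}
=C_\gamma+O(\xi^4).
\]
The cubic $C_\gamma$ is a sum of trilinear forms in
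$(\xi_\rho,\xi_\sigma,\xi_\tau)$, one for each triple containing $\gamma$ or
$-\gamma$. By Lemma \ref{L2}(c), none of these forms is zero.

\subsubsection{Rank of the Jacobian matrix}

Choose $D$ distinct points $\la_j$ at which $h_\al$ is finite and regular.
Replace $\xi$ by $\epsilon\xi$ and consider the functions
\[
\Lambda_\al(\la_j),\qquad \epsilon^{-2}I^\al_{\gamma\mu},\qquad
\epsilon^{-2}I^\bt_{\gamma\nu},\qquad \epsilon^{-3}F_\gamma .
\]
They are holomorphic at $\epsilon=0$. There they reduce to $h_\al(\la_j)$, the
quadratic terms of the actions, and $C_\gamma$. By semicontinuity, it suffices
to show that the differentials of these limits have a common kernel of
dimension $\le\ell$ for generic $\xi$.

The first group forces $\delta h=0$. By Lemma \ref{L2}(b), the quadratic terms
then confine the kernel to the span of the vector fields
\[
\theta_\gamma:=\xi_\gamma\cdot\frac{\partial}{\partial\xi_\gamma}
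-\xi_{-\gamma}\cdot\frac{\partial}{\partial\xi_{-\gamma}},\qquad\gamma>0 .
\]
There are $\ell$ simple roots. It therefore remains to prove that the square
matrix $(\theta_{\gamma'}C_\gamma)$, indexed by the nonsimple positive roots,
has a determinant which is not identically zero.

Give $\xi_\rho$ the weight $|\hgt\rho|$, where $\hgt$ is the height. The
$\theta_{\gamma'}$ preserve weights. The weight of a triple with sum zero is
twice the largest weight of its members. A nonsimple $\gamma>0$ is a sum of
two positive roots, so the part of $C_\gamma$ of lowest weight is
$C_\gamma^++C_\gamma^-$, where $C^\pm_\gamma\ne0$ is linear in
$\xi_{\pm\gamma}$ and otherwise involves only variables of smaller weight.
Order the roots by height. The lowest weight parts of the rows then form a
triangular matrix with diagonal entries $C_\gamma^+-C_\gamma^-\ne0$. Their
product is the lowest weight part of the determinant.

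This proves the assertion about the kernel. The last assertion of
Theorem~\ref{T1} follows from the Jacobian criterion for algebraic dependence.
\qed

\subsection{Arbitrary leaves for $\fsl(r)$: proof of Theorem \ref{T2}}

A given leaf need not contain any diagonal Lax matrix, so we argue on the
Jacobian of the spectral curve instead. The description of isospectral sets by
line bundles is standard \cite{AHH1,Be,RS}. We check that it holds, with the
normalized curve, for all Jordan types.

Assume (\ref{big}) until Section \ref{red}. A generic point of $\LL$ then has
trivial stabilizer in $K$. For $K=T$, this is because a generic element of
$\OO_1$ has no zero off-diagonal entry. For $K=G$, the condition
$\al\not\sim\bt$ implies $n\ge3$, and it is enough to find an irreducible
tuple. For $r=2$ this is clear. For $r\geq3$ we use Gerhardt's theorem
\cite[Theorem 1.1]{Ge}: given $n\ge3$ noncentral classes in $SL(r,\C)$ whose
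largest eigenspaces have dimensions summing to at most $r(n-1)$, some choice
of representatives generates a Zariski dense subgroup. Apply it to the classes
of $s_i(N_i+c_i)$, with scalars $s_i,c_i$ chosen to give determinant one.

In particular, the moment map of $K$ is dominant on $\LL$.

\subsubsection{The generic spectral curve}

Let $N\in\fgl(r)$ have Jordan blocks of sizes $m_j$ and eigenvalues
$\kappa_j$. Call a holomorphic perturbation $N+zM(z)$ {\it nondegenerate} if
its eigenvalues form one Puiseux cycle
\begin{equation}\label{puis}
\kappa_j+c_jz^{1/m_j}+\cdots
\end{equation}
of length $m_j$ for each block, and the $r$ truncations
$\kappa_j+c_jz^{1/m_j}$, with all determinations of the roots, are distinct.

By Lidskii's theorem \cite{Li,MBO}, this holds whenever $M(0)$ lies in a
certain dense Zariski open subset of $\fgl(r)$. (The higher terms of $M(z)$
contribute only above the Newton polygon.) The property is unaffected by
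adding a scalar to $M$ or conjugating by $1+zY$. So it is enough that $M(0)$
be generic modulo scalars and $[\g,N]$.

\begin{lemma}\label{L3}
For a generic point of $\LL$, the curve $\det(\zeta-\NN_\al(\la))=0$ is
reduced and irreducible. It is smooth over $\C\setminus\{\al_i\}$. For each
$i$, the perturbation $z\NN_\al(\al_i+z)$ of $N_i$ is nondegenerate.
\end{lemma}

\begin{proof}
The leading coefficient at infinity, $B$ or $S$, has distinct eigenvalues, so
the curve is reduced. The residues of $-\zeta\,d\la$ on the $r$ sheets over
infinity are the eigenvalues of $S$ if $\BB=0$, and its diagonal entries
otherwise. They are generic subject to having sum zero. On a component with
fewer than $r$ sheets, the residue theorem would equate a proper partial sum
of them with a sum of eigenvalues of the $N_i$. The latter sums take only
finitely many values on $\LL$, so there is no such component.

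The remaining assertions are invariant under conjugation. We may therefore let
the constant $\BB$ also vary in its conjugacy class, and we denote the
enlarged parameter space by $\LL^+$. Since generic stabilizers are trivial,
\begin{equation}\label{span}
[\g,\BB]+\sum_i[\g,N_i]=\g
\end{equation}
on a dense open subset of $\LL^+$. Over this subset the map
$(x,\la,\zeta)\mapsto\zeta-\NN_\al(\la)\in\fgl(r)$ is a submersion. Matrices
of corank $\ge2$ have codimension $4$, so they do not occur for generic $x$.
Elsewhere $\det=0$ is smooth, and hence so is its preimage. By generic
smoothness, so is the fibre of this preimage over a generic $x$.

At $\al_i$ we have $M(0)=\BB+\sum_{j\ne i}N_j/(\al_i-\al_j)$. For fixed $N_i$,
(\ref{span}) shows that this gives a dominant map from the other variables to
$\g/[\g,N_i]$. The perturbation is thus generically nondegenerate.
\end{proof}

Let $\pi:\Gamma\to\mathbb P^1$ be the smooth compact model of such a curve,
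and $g$ its genus. Put $J:={\rm Pic}^{g-1}(\Gamma)$, and let $\Theta\subset J$
be the theta divisor.

\begin{lemma}\label{L4}
The quotient by $K$ of a generic level set of $\II_\al$ in $\LL$ is
$J\setminus\Theta$. The $K$-invariant polynomials restrict to regular
functions on it, the flows of $\II_\al$ are translations, and
\begin{equation}\label{genus}
2g=\dim\LL-\dim K-(r-1).
\end{equation}
\end{lemma}

\begin{proof}
Take any point of the level set. We first show that the trivial bundle of rank
$r$, with $\zeta$ acting as $\NN_\al$, is $\pi_*\EE$ for a line bundle $\EE$
on $\Gamma$. This is clear where the curve is smooth, and at infinity, where
the leading coefficient has distinct eigenvalues.

At $\al_i$, let $\RR$ be the ring of $r\times r$ matrices over $\C[[z]]$, and
let $Z\subset\RR$ be the centralizer of $A:=z\NN_\al(\al_i+z)$. We must prove
that $Z$ equals its integral closure
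$\widetilde Z=\bigoplus_j\C[[z^{1/m_j}]]$. Put
\[
b_i:=\sum_j(m_j-1),\qquad
t_i:=\sum_{j\ne k,\ \kappa_j=\kappa_k}\min(m_j,m_k)=r^2-r-\dim\OO_i ,
\]
where the second sum is over ordered pairs of blocks of $N_i$. By
(\ref{puis}), the discriminant of $A$ vanishes to order exactly $b_i+t_i$. Up
to sign, this discriminant is the determinant of $\ad A$ on the orthogonal
complement $Z^\perp$ for the trace form. That map factors as
\[
Z^\perp\longrightarrow\RR/Z\xrightarrow{\ \ad A\ }Z^\perp .
\]
Since $Z$ is a direct summand of $\RR$, the quotient $\RR/Z^\perp$ is the dual
lattice $Z^*$, which is free of rank $r$. So the first arrow has cokernel
$Z^*/Z$, of length $b_i+2\dim(\widetilde Z/Z)$. Reduction modulo $z$ shows
that $\RR/[\RR,A]$ requires $r^2-\dim\OO_i$ generators. Hence the cokernel
$Z^\perp/[\RR,A]$ of the second arrow has length at least $t_i$. The two
lengths add up to $b_i+t_i$, so $Z=\widetilde Z$.

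Conversely, $\pi_*\EE$ is trivial exactly when
$\EE\otimes\pi^*\OO(-1)\in J\setminus\Theta$. Multiplication by $\zeta$ then
gives a Lax matrix with at most simple poles at the $\al_i$. Its residue there
is multiplication by $z\zeta$ on $\bigoplus_j\C[w_j]/(w_j^{m_j})$, where
$w_j=z^{1/m_j}$. By (\ref{puis}) this lies in $\OO_i$. Normalizing the value
at infinity to be $\BB$ determines the Lax matrix up to $K$. The two
constructions are inverse to each other. Performing the second with a
Poincar\'e bundle shows that invariant polynomials are regular on
$J\setminus\Theta$.

The flow of $\tr\NN_\al(\mu)^{k+1}$ is a Lax equation whose second matrix is
proportional to $\NN_\al(\mu)^k/(\la-\mu)$. By the usual linearization
\cite{Gr,RS}, it moves $\EE$ with constant velocity, proportional to the class
in $H^1(\Gamma,\OO_\Gamma)$ of the principal parts of $\zeta^k/(\la-\mu)$ over
$\mu$.

Finally, the discriminant of $\prod_i(\la-\al_i)\,\NN_\al(\la)$ has degree
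$(n+n_0)r(r-1)$. Its order of vanishing equals the ramification of $\pi$,
except for an excess $t_i$ at $\al_i$. The Riemann--Hurwitz formula gives
\[
2g-2+2r=(n+n_0)r(r-1)-\sum_it_i=\dim\LL+n_0r(r-1).
\]
This is (\ref{genus}) for both $n_0=-1$ and $n_0=0$.
\end{proof}

\subsubsection{Transversality of the two fibrations}

The algebras $\II_\al$ and $\II_\bt$ do not commute on $\LL$. To see this,
compute
\begin{multline*}
\tfrac14\{(\NN_\al(\mu),\NN_\al(\mu)),(\NN_\bt(\nu),\NN_\bt(\nu))\}\\
=\Bigl([\NN_\al(\mu),\NN_\bt(\nu)],\
\sum_i\frac{N_i}{(\mu-\al_i)(\nu-\bt_i)}\Bigr).
\end{multline*}
The right side is a combination of the functions $([N_i,N_j],N_k)$ and, if
$\BB\ne0$, $([N_i,N_j],B)$, which are linearly independent on $\g^n$. Up to
sign, its coefficients are the $3\times3$ minors of the independent forms
(\ref{three}), so it is nonzero on $\g^n$. It has degree at most one in each
$N_i$, and each $\OO_i$ spans $\g$ affinely because $\g$ is simple. It is
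therefore nonzero on $\LL$.

Fix a generic value of $\Phi$ and divide by $K$. By (\ref{genus}) this gives a
symplectic manifold of dimension $2g$. By Lemma \ref{L4}, the generic level
sets of both $\II_\al$ and $\II_\bt$ in it are Lagrangian. We work near a
generic point, where the common kernel of $d\II_\al$ and $d\II_\bt$ has
constant dimension $s$. We must show that $s=0$.

Choose Darboux coordinates $(q,p)$ with $q_1,\dots,q_g\in\II_\al$. Since the
flows are translations, the $p_j$ are affine coordinates on each Jacobian. A
level set $\Sigma$ of $\II_\bt$ is mapped by $q$, with constant rank $g-s$,
onto a submanifold $Q$. As $\Sigma$ is Lagrangian, a vector $(0,\delta p)$ is
tangent to $\Sigma$ exactly when $\delta p$ annihilates $T_qQ$. This condition
does not involve $p$. So the level sets of $\II_\bt$ within a fixed
$J\setminus\Theta$ are locally affine subspaces of dimension $s$.

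These level sets are also algebraic. The Zariski closure in $J$ of such a
local piece thus has dimension $s$. By analytic continuation it contains the
image of the whole affine subspace. It is therefore the closure of a coset of
a subgroup, that is, a translate of an abelian subvariety. An abelian variety
has only countably many abelian subvarieties, so the direction of the pieces
is locally constant. It follows that all functions of $\II_\bt$ on $J$ are
invariant under one abelian subvariety of dimension $s$.

One of these functions is nonconstant, because the two algebras do not
commute. It is regular off $\Theta$, and $\Theta$ is irreducible, so its polar
set is exactly $\Theta$. Hence the abelian subvariety preserves $\Theta$. No
nonzero translation preserves a theta divisor, so $s=0$. This proves
Theorem~\ref{T2} under the assumption (\ref{big}).

\subsubsection{Leaves with a common eigenvector}\label{red}

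Now let $\BB=0$ and $\sum k_i<r$. We use induction on $r$. Choose $\kappa_i$
with $\rank(N_i-\kappa_i)=k_i$. The kernels of the $N_i-\kappa_i$ have a
common nonzero vector. So the invariant polynomials take the same values on
$(N_i)$ as on a block diagonal tuple $(\kappa_i\oplus N_i')$ in the closure of
$\LL$.

The tuples $(N_i')$ lie in finitely many products $\LL'$ of conjugacy classes
of size $r-1$, each embedded in this way in the closure of $\LL$. The ideal of
invariants vanishing on $\LL$ is prime, and is the intersection of the
corresponding ideals for the $\LL'$. It therefore equals one of them.

No class in this $\LL'$ is scalar, since for distinct $i,j,k$ the invariant
$\tr(N_i[N_j,N_k])$ does not vanish on $\LL$. The spectral invariants restrict
to those of $\LL'$, and subtracting the constant traces from the $N'_i$ does
not change the algebras they generate. The assertion for $\LL$ thus follows
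from that for $\LL'$. \qed

\subsection{Separation of variables}

For $\fsl(r)$, the spectral Darboux coordinates of \cite{AHH2} are the points
of a divisor of $\EE$. Where they are defined, they separate the
Hamilton--Jacobi equations of all elements of $\II_\al$. The Hamiltonians
$\Phi$ therefore separate for every $\al$, as noted for $r=2$ in \cite{HY}.
Corollary \ref{C1} adds two facts. Two inequivalent separable families have no
Hamiltonians in common other than functions of $\Phi$. A third family
contributes no further independent integral.

\subsection{Quantum integrals}

Let $\BB=0$. The polynomials on $\MM$ are the symbols of the filtered algebra
$\mathcal U:=\bigotimes_iU(\g[z]/z^{n_i})$. Denote the diagonal copy of $\g$
by $\hat S$, and its Casimir operators by $\hat\Phi$. By \cite{FFR} for simple
poles, and \cite[\S\S2--3]{FFT} in general, there is for each $\al$ a
commutative subalgebra $\hat\II_\al\subset\mathcal U$ commuting with $\hat S$,
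whose symbols include the coefficients of all the $P_k(\NN_\al(\la))$. Thus
$\hat\Phi$ commutes with $\hat\II_\al$, $\hat\II_\bt$ and $\hat S$.

For $\fsl(r)$ with simple poles, $\mathcal U$ acts by twisted differential
operators on a product $X$ of $n$ partial flag manifolds of positive
dimension. The moment map takes $T^*X$ birationally onto the closure of a
product $\LL$ of nilpotent classes.

\begin{corollary}\label{C2}
Let $\BB=0$ and $\al\not\sim\bt$.
\begin{enumerate}
\item[(a)] The set $\hat\II_\al\cup\hat\II_\bt$ contains
$(n_1+\dots+n_n-1)\dim\g$ elements with algebraically independent symbols.
This is the maximum for elements commuting with $\hat S$.
\item[(b)] Let $X$ be as above, with $\LL$ satisfying (\ref{big}). For all
values of the twisting parameters, $\hat\II_\al$, $\hat\II_\bt$ and $\hat S$
contain $2\dim X-(r-1)$ differential operators which commute with $\hat\Phi$
and have independent principal symbols.
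\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use Theorem \ref{T1} to choose $\dim\MM-\dim G$ independent
coefficients of the $P_k(\NN_\al)$ and $P_k(\NN_\bt)$, and lift them. The
symbol of any element commuting with $\hat S$ is $G$-invariant, which gives
the upper bound.

For (b), use Corollary \ref{C1}(a) on $\LL$ to choose independent functions
among these coefficients and the components of $S$. They are homogeneous. The
principal symbols of their lifts are their pullbacks to $T^*X$, whatever the
twist.
\end{proof}

We make no claim about nongeneric leaves outside the setting of
Theorem~\ref{T2}, about nonregular $B$, or about quantization when $\BB\ne0$.

\section{Examples}

In all three examples $\BB=0$, there are $n\ge3$ simple poles, and $\bt$ is
not an affine image of $\al$.

\subsection{Example 1. The sphere $S^{n-1}$}

Following \cite{HY}, take $\g=\fsl(2)$ and
\[
N_i=\frac12\begin{pmatrix}x_iy_i&y_i^2+c_i/x_i^2\\
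-x_i^2&-x_iy_i\end{pmatrix}.
\]
Then
\[
Q_{ij}:=-4\tr N_iN_j=(x_iy_j-x_jy_i)^2
+c_i\frac{x_j^2}{x_i^2}+c_j\frac{x_i^2}{x_j^2},
\]
and $\II_\al$ is generated by
$H_i(\al):=\sum_{j\ne i}Q_{ij}/(\al_i-\al_j)$. The $2n$ functions
$H_i(\al),H_i(\bt)$ satisfy
\[
\sum_iH_i(\al)=\sum_iH_i(\bt)=0,\qquad
\sum_i\al_iH_i(\al)=\sum_i\bt_iH_i(\bt)=\sum_{i<j}Q_{ij}.
\]
By Theorem \ref{T2} there are no further relations, for any values of the
$c_i$. The constraint set $\sum x_i^2=1$, $\sum x_iy_i=0$ meets the generic
$G$-orbit, so $2n-3$ of these functions remain independent on it. There
\[
\sum_{i<j}Q_{ij}=\sum_i\Bigl(y_i^2+\frac{c_i}{x_i^2}\Bigr)-\sum_ic_i .
\]
The known maximal superintegrability of this Hamiltonian is thus realized by
any two inequivalent sphero-conical coordinate systems.

\subsection{Example 2. Products of projective spaces}

Take $\g=\fsl(r)$, $n\ge r$, and
\[
N_i=f_i\,g_i^{\,t}-\frac{c_i}{r}\,{\bf 1},\qquad
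f_i,g_i\in\C^r\setminus\{0\},\qquad g_i^{\,t}f_i=c_i .
\]
These leaves have dimension $2n(r-1)$, and for $r\ge3$ they are not generic.
With the trace form, and up to an additive constant,
\[
\phi_{SI}=\sum_{i\ne j}(g_i^{\,t}f_j)(g_j^{\,t}f_i).
\]
By Theorem \ref{T2}, two configurations give $(r-1)(2n-r-1)$ independent
integrals. Together with $S$ they give $(2n-1)(r-1)$, and every rational
integral is algebraic over these. The leaf with all $c_i=0$ corresponds to
$X=(\mathbb P^{r-1})^n$. By Corollary \ref{C2}, the quantum system on $X$ also
has $(2n-1)(r-1)$ independent integrals.

\subsection{Example 3. Tuples in a simple Lie algebra}

Let $\g$ be arbitrary and $d_k:=\deg P_k$. The numerator of
$P_k(\NN_\al(\la))$ has $d_k(n-1)+1$ coefficients. Their span contains the
$n+1$ functions $P_k(N_1),\dots,P_k(N_n),P_k(S)$, which do not depend on
$\al$. The coefficients for $\al$ and $\bt$ together therefore span a space of
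dimension at most
\[
2\bigl(d_k(n-1)+1\bigr)-(n+1)=(2d_k-1)(n-1).
\]
Since $\sum_k(2d_k-1)=\dim\g$, the total is at most $(n-1)\dim\g$. By
Theorem~\ref{T1}, this many are algebraically independent. Bases of these
spans thus form an explicit transcendence basis for the invariants of $n$
elements of $\g$. For $n=3$, a generic triple is determined up to finitely
many conjugacy classes by the restrictions of the forms
$P_k(u_1N_1+u_2N_2+u_3N_3)$ to two conics. Over $\C$, this sharpens the
theorem of \cite{RV} and extends it to every simple Lie algebra.

\end{document}
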